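\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2cm]{geometry}

\setlist{topsep=3pt,partopsep=0pt,itemsep=1pt,parsep=0pt}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\F}{\mathcal{P}}
\newcommand{\lref}[1]{Lemma~\ref{#1}}
\newcommand{\tref}[1]{Theorem~\ref{#1}}
\newcommand{\sref}[1]{\S\ref{#1}}

\begin{document}

\title{\bf Induced path factors of cubic graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{induced path number} $\rho(G)$ is the least number of induced
paths whose vertex sets partition the vertices of a graph $G$. Akbari,
Horsley and Wanless proved that $\rho(G)\le(n-1)/3$ for every connected
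cubic graph $G$ of order $n>6$. We give a short, self-contained proof of
their theorem by applying a discharging argument to one extremal partition.

\bigskip\noindent
Keywords: Induced path, path factor, cubic graph, discharging.

\noindent
Classifications: 05C70, 05C38.
\end{abstract}

\section{Introduction}

All graphs here are finite and simple. A path in a graph $G$ is
\emph{induced} if no edge of $G$ joins two non-consecutive vertices of the
path. A collection of induced paths whose vertex sets partition $V(G)$ is
an \emph{induced path factor} (IPF). Paths with one vertex are permitted,
and are called \emph{trivial}. The smallest size of an IPF of $G$ is its
\emph{induced path number} $\rho(G)$. Our purpose is to give a new proof of
the following result of Akbari, Horsley and Wanless~\cite{AHW}.

\begin{theorem}\label{t:main}
Let $G$ be a connected cubic graph of order $n$. Then $\rho(G)=2$ when
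$n\le6$, and $\rho(G)\le(n-1)/3$ when $n>6$.
\end{theorem}

The study of $\rho$ goes back to Chartrand et al.~\cite{cha}. For bipartite
cubic graphs, Akbari, Maimani and Seify~\cite{AMS} obtained the bound $n/3$
from a $2$-factor without short cycles. The proof of \tref{t:main} in
\cite{AHW} also rests on $2$-factors. It shows that a smallest
counterexample is $3$-connected, using along the way the list of bridgeless
nonhamiltonian cubic graphs of order at most $12$. A theorem of Jackson and
Yoshimoto~\cite{JY} then supplies a $2$-factor whose cycles have length at
least $5$. Graphs with such a $2$-factor are treated by a lengthy induction
over graphs with degrees $2$ and $3$, which has an infinite family of
exceptions and requires an auxiliary property of IPFs. The proof below uses
none of these ingredients, and relies on no outside result.

Our general plan is borrowed from work on paths that need not be induced.
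Reed~\cite{Reed} covered every connected cubic graph by at most
$\lceil n/9\rceil$ disjoint paths, and Yu~\cite{Yu} reduced this to
$\lceil n/10\rceil$ for $2$-connected cubic graphs; see also Feige and
Fuchs~\cite{FF} for degree $6$. In these papers one chooses an extremal
partition into paths and shows, by counting or by moving weights, that its
paths are long on average. Breaking ties by the number of trivial paths, as
we shall, is also a familiar device (see, for example, \cite{chen}). The
starting point for ordinary paths is that ends of different paths in a
minimum partition are never adjacent. This fails for induced paths.
However, two paths with adjacent ends must be joined by a second edge, and
we show that this is an adequate substitute.

In \sref{s:prelim} we choose the extremal IPF and record three ways of
merging paths. In \sref{s:pairs} we examine pairs of paths with adjacent
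ends. The discharging argument that proves \tref{t:main} is in
\sref{s:cubic}.

\section{Preliminaries}\label{s:prelim}

We write $[v_1,\dots,v_k]$ for the path that visits $v_1,\dots,v_k$ in
order. Until the proof of \tref{t:main}, $G$ is a fixed connected cubic
graph of order $n>6$.

Given an IPF of $G$, call a vertex an \emph{end} if it is the first or last
vertex of its path, and \emph{internal} otherwise. As the paths are
induced, an internal vertex has exactly one neighbour off its own path, an
end of a nontrivial path has two, and the vertex of a trivial path has
three.

\begin{definition}
A \emph{link} is an edge joining ends of two different paths. Two paths $P$
and $Q$ joined by a link are \emph{partners}, and $\{P,Q\}$ is a
\emph{pair}. When discussing a pair we always write $X=V(P)\cup V(Q)$, and
we call a vertex of $X$ \emph{open} if it has a neighbour outside $X$. The
pair is \emph{heavy} if at least three links join $P$ to $Q$. An end of a
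path in a heavy pair is \emph{buried} if it is not open.
\end{definition}

A path meets at most four links, so it belongs to at most one heavy pair.
Both paths of a heavy pair are nontrivial. We fix an IPF $\F$ of $G$ such
that
\begin{itemize}[leftmargin=3.5em]
\item[(C1)] the number of paths is minimum;
\item[(C2)] subject to (C1), the number of trivial paths is minimum;
\item[(C3)] subject to (C1) and (C2), the number of buried ends is minimum.
\end{itemize}
Our terminology refers to $\F$ unless another IPF is specified.

\begin{lemma}\label{l:merge}
Let $P$ and $Q$ be partners.
\begin{itemize}
\item[\textup{(i)}] At least two edges join $P$ to $Q$.
\item[\textup{(ii)}] If $y\in X$ has exactly one neighbour outside $X$, and
$X\setminus\{y\}$ induces a path, then that neighbour is internal.
\item[\textup{(iii)}] If $P$ is nontrivial and an end $y$ of $P$ is linked
both to $Q$ and to a third path $R$, then some edge joins $Q$ to $R$.
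\end{itemize}
\end{lemma}

\begin{proof}
In each case a failure contradicts (C1). If (i) fails, then $X$ induces a
path, which can replace $P$ and $Q$. If the neighbour in (ii) is an end of
a path $R$, then $V(R)\cup\{y\}$ and $X\setminus\{y\}$ induce two paths
that can replace $P$, $Q$ and $R$. If (iii) fails, then the same is true of
$V(Q)\cup\{y\}\cup V(R)$ and $V(P)\setminus\{y\}$.
\end{proof}

\section{Pairs of paths}\label{s:pairs}

For a pair $\{P,Q\}$, let $\omega(P,Q)$ be the number of internal vertices
in $X$ that are not open. Thus an edge between $P$ and $Q$ contributes $0$,
$1$ or $2$ to $\omega(P,Q)$, according to how many of its endpoints are
internal. Partners will later share the charge of these vertices, so we
need to understand the pairs for which $\omega$ is small.

\begin{definition}
A pair is a \emph{pocket} if $|X|\le5$, exactly $6-|X|$ edges leave $X$,
and each of these edges joins an end in $X$ to an internal vertex outside
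$X$.
\end{definition}

No link leaves a pocket, so its two paths have no other partners. In the
pockets that arise below, $X$ induces a triangle, $K_4$ with an edge
deleted, or $K_4$ with an edge subdivided.

\begin{lemma}\label{l:trivial}
A pair that contains a trivial path is a pocket.
\end{lemma}

\begin{proof}
Let $Q=[y]$ be linked to an end $u$ of $P$. If $P$ had at least three
vertices, then replacing $P$ and $Q$ by $P-u$ and $[u,y]$ would contradict
(C2). Hence, by \lref{l:merge}(i), $X$ induces a triangle. Its three
vertices are ends, and \lref{l:merge}(ii) applies to each of them.
\end{proof}

We turn to heavy pairs. The paths of such a pair can be labelled
$P=[u_1,\dots,u_k]$ and $Q=[w_1,\dots,w_\ell]$, with $k,\ell\ge2$, so that
$u_kw_1$, $w_\ell u_1$ and $u_1w_1$ are links. Then
$(u_1,\dots,u_k,w_1,\dots,w_\ell)$ is a cycle with the chord $u_1w_1$, and
\begin{equation}\label{e:nbrs}
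N_G(u_1)=\{u_2,w_1,w_\ell\},\qquad N_G(w_1)=\{w_2,u_1,u_k\}.
\end{equation}
This labelling is symmetric in $P$ and $Q$. By a \emph{split} of $X$ we
mean a partition of $X$ into two nontrivial induced paths.

\begin{lemma}\label{l:split}
If $\{P,Q\}$ is heavy, then the two paths in any split of $X$ are joined by
at least three links, and they have no more open ends in total than $P$ and
$Q$ have.
\end{lemma}

\begin{proof}
Replace $P$ and $Q$ by the paths of the split. This preserves (C1) and
(C2). The cycle through $X$ shows that each vertex of $X$ has at most one
neighbour outside $X$, so neither new path forms a heavy pair with a path
outside $X$. Hence the buried ends outside $X$ are unchanged. If $P$ and
$Q$ have $e$ open ends in total, then $X$ originally contained $4-e$ buried
ends, and $4-e\ge2$ by \eqref{e:nbrs}. By (C3), it still contains at least
$4-e$ buried ends. So the new paths form a heavy pair with at most $e$ open
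ends.
\end{proof}

\begin{lemma}\label{l:heavy}
Let $\{P,Q\}$ be a heavy pair that is not a pocket. Then
$\omega(P,Q)\ge2$, and if equality holds then $P$ or $Q$ has an open end.
\end{lemma}

\begin{proof}
Use the labelling above. If the lemma fails, then one of the following two
cases occurs.

\medskip
\textbf{Case 1.} Some end, say $u_k$, is open and $\omega(P,Q)\le1$. Then
the only possible edge between $P$ and $Q$, other than the three named
links, joins $w_\ell$ to an internal vertex of $P$. We claim that
\begin{equation}\label{e:slide}
\text{if $k\ge3$, then $u_{k-1}$ is adjacent to $w_\ell$.}
\end{equation}
Otherwise $[u_1,\dots,u_{k-1}]$ and $[u_k,w_1,\dots,w_\ell]$ form a split
whose only links are $u_{k-1}u_k$ and $u_1w_\ell$, contrary to
\lref{l:split}.

Suppose that $k=2$. Then $w_\ell$ is open as well, so \eqref{e:slide} also
holds with $P$ and $Q$ interchanged. As the open vertex $u_k$ has no
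neighbour in $Q$ except $w_1$, this gives $\ell=2$. So $|X|=4$, and the
edges leaving $X$ are one at $u_2$ and one at $w_2$.

Suppose instead that $k\ge3$. By \eqref{e:slide}, $u_k$ is the only open
end of the pair, and
\[
[u_k,w_1,u_1],\qquad [u_2,\dots,u_{k-1},w_\ell,\dots,w_2]
\]
is a split. Its end $u_k$ is open, its end $u_2$ is open if $k>3$, and its
end $w_2$ is open if $\ell>2$. \lref{l:split} therefore forces $k=3$ and
$\ell=2$. So $|X|=5$, and the only edge leaving $X$ is at $u_3$.

Either way, $6-|X|$ edges leave $X$, all from ends, and at most one from
each of $P$ and $Q$. By \lref{l:merge}(i), none of them is a link. Thus
$\{P,Q\}$ is a pocket, a contradiction.

\medskip
\textbf{Case 2.} No end is open and $\omega(P,Q)\le2$. If $u_kw_\ell$ is a
link, then any edge between $P$ and $Q$ other than the four links has two
internal endpoints, and there is at most one such edge. If it is not, then
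$u_k$ is adjacent to an internal vertex of $Q$ and $w_\ell$ to an internal
vertex of $P$. In both situations
\begin{equation}\label{e:one}
\text{each of $P$ and $Q$ has at most one internal vertex that is not open.}
\end{equation}
By \lref{l:split}, no split has an open end. By \eqref{e:nbrs}, the paths
$[u_2,\dots,u_k,w_1]$ and $[w_2,\dots,w_\ell,u_1]$ form a split, so $u_2$
and $w_2$ are not open. It follows from \eqref{e:one} that the neighbour of
$u_k$ other than $u_{k-1}$ and $w_1$ is either $w_2$ or $w_\ell$. Hence
$\{u_k,w_2,\dots,w_\ell\}$ induces a path, and this path forms a split with
$[w_1,u_1,\dots,u_{k-1}]$. So $u_{k-1}$ is not open either. Now
\eqref{e:one} shows that $k\le3$, and so $P$ has no open vertex. By
symmetry, $\ell\le3$ and $Q$ has no open vertex. As $G$ is connected,
$n=|X|\le6$, a contradiction.
\end{proof}

\begin{lemma}\label{l:zero}
Let $\{P,Q\}$ be a pair that is not a pocket, with $\omega(P,Q)=0$. Then
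one of its paths is nontrivial, has no other partner, and has each of its
two ends adjacent to an internal vertex outside $X$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{l:trivial} and~\ref{l:heavy}, both paths are nontrivial and
the pair is not heavy. All edges between $P$ and $Q$ are links, so by
\lref{l:merge}(i) there are exactly two of them. They have different
endpoints on one of the paths, say $P$. If $y$ is either end of $P$, then
$y$ has exactly one neighbour outside $X$, and $X\setminus\{y\}$ induces a
path. By \lref{l:merge}(ii), that neighbour is internal. In particular, no
link joins $P$ to a third path.
\end{proof}

\section{Induced path factors of cubic graphs}\label{s:cubic}

Give every vertex one unit of charge, and pass all $n$ units to the paths
of $\F$ by the following rules.
\begin{itemize}[leftmargin=3.5em]
\item[(R1)] An end gives its unit to its own path.
\item[(R2)] Let $x$ be an internal vertex of $P$, and let its neighbour off
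$P$ lie on $Q$. If $P$ and $Q$ are partners, then $x$ gives $1/2$ to each
of them. Otherwise $x$ gives its whole unit to $Q$; we call this a
\emph{gift}.
\item[(R3)] In each pair to which \lref{l:zero} applies, one path with the
properties stated there pays $2/3$ to its partner.
\end{itemize}
Observe that an edge from an end of $P$ to a path that is not a partner of
$P$ leads to an internal vertex, and so brings $P$ a gift. Different edges
bring different gifts.

A pocket retains the charge of its own $|X|$ vertices, receives $6-|X|$
gifts, and is unaffected by (R3). So \emph{the two paths of a pocket have
total charge $6$}. Call a path \emph{free} if it is not in a pocket. Every
partner of a free path is free.

\begin{lemma}\label{l:charge}
Every free path $P$ has final charge at least $3$. If it has exactly $3$,
then $P$ is nontrivial, receives no gift, and has either
\begin{itemize}
\item[\textup{(a)}] exactly one partner $Q$, with $\omega(P,Q)=2$; or
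\item[\textup{(b)}] exactly two partners $Q$ and $R$, with
$\omega(P,Q)=\omega(P,R)=1$.
\end{itemize}
\end{lemma}

\begin{proof}
If $P$ has no partner, then it receives at least three gifts, so its charge
is at least $4$. Assume that $P$ has a partner. By \lref{l:trivial}, $P$ is
nontrivial, and so it receives $2$ under (R1). If $P$ pays under (R3), then
it pays only once and receives at least two gifts, leaving it at least
$4-2/3>3$.

Assume that $P$ does not pay. On account of each partner $Q$, it receives
$\omega(P,Q)/2$ if $\omega(P,Q)\ge1$, and $2/3$ if $\omega(P,Q)=0$. This is
at least $1/2$, with equality only when $\omega(P,Q)=1$. The lemma follows
if $P$ receives a gift or has more than one partner. Otherwise all four
edges that leave $P$ from its ends go to its only partner $Q$. If
$\{P,Q\}$ is heavy, then $\omega(P,Q)\ge2$ by \lref{l:heavy}. If it is not,
then at least two of these four edges go to internal vertices of $Q$, and
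again $\omega(P,Q)\ge2$. So $P$ has charge at least $3$, with equality only
in case (a).
\end{proof}

\begin{proof}[\textbf{\textup{Proof of \tref{t:main}}}]
The cubic graphs of order at most $6$ are $K_4$, $K_{3,3}$ and the
triangular prism. None of them is a path. The first can be partitioned into
two edges, and each of the others into two induced paths of order $3$. So
$\rho(G)=2$ for these graphs.

Now let $n>6$, and let $\F$ be as above. The total charge is $n$, so
\lref{l:charge} and the count for pockets give $n\ge3|\F|$. We must exclude
equality. Suppose then that $n=3|\F|$, so that every free path has charge
exactly $3$. There is at least one free path. Indeed, an edge leaving a
pocket leads to an internal vertex, and that vertex cannot lie in another
pocket because pockets have no open internal vertices.

Suppose that a free path $P$ satisfies (a), with partner $Q$. Then $Q$ also
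satisfies (a). Neither path receives a gift, so no end of the pair is open.
The four ends thus have eight incidences with edges between $P$ and $Q$. At
most $\omega(P,Q)=2$ of these incidences are with edges that are not links,
so there are at least three links. This contradicts \lref{l:heavy}.

Hence every free path satisfies (b). So there are distinct free paths
$P_1,\dots,P_m$, with $m\ge3$, such that the partners of $P_i$ are
$P_{i-1}$ and $P_{i+1}$, where subscripts are taken modulo $m$. These paths
receive no gifts. Therefore every edge leaving one of them from an end goes
to a partner. Also, no edge joins two of them that are not partners, since
such an edge would have an internal endpoint and would produce a gift.

Between $P_i$ and $P_{i+1}$ there is exactly one edge that is not a link,
and it joins an end to an internal vertex. Let $L$ be the number of links
among $P_1,\dots,P_m$. Counting the four edges that leave each path from
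its ends gives
\[
4m=2L+m.
\]
Thus $m$ is even, so $m\ge4$. Moreover $L>m$, so some two consecutive paths
are joined by at least two links. These links meet both ends of one of the
two paths, say $P_i$. As $P_i$ is also linked to its other partner, some
end of $P_i$ is linked to both $P_{i-1}$ and $P_{i+1}$. By
\lref{l:merge}(iii), an edge joins $P_{i-1}$ to $P_{i+1}$. But these paths
are not partners, since $m\ge4$. This contradiction shows that
$n\ge3|\F|+1$, and hence $\rho(G)\le(n-1)/3$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AHW}
S.~Akbari, D.~Horsley and I.\,M.~Wanless,
Induced path factors of regular graphs,
arXiv:1809.04394 (2018).

\bibitem{AMS}
S.~Akbari, H.\,R.~Maimani and A.~Seify,
A note on induced path decomposition of graphs,
arXiv:1912.00322 (2019).

\bibitem{cha}
G.~Chartrand, J.~McCanna, N.~Sherwani, J.~Hashmi and M.~Hossain,
The induced path number of bipartite graphs,
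\emph{Ars Combin.} \textbf{37} (1994), 191--208.

\bibitem{chen}
Y.~Chen, R.~Goebel, G.~Lin, L.~Liu, B.~Su, W.~Tong, Y.~Xu and A.~Zhang,
A local search $4/3$-approximation algorithm for the minimum $3$-path
partition problem, arXiv:1812.09353 (2018).

\bibitem{FF}
U.~Feige and E.~Fuchs,
On the path partition number of $6$-regular graphs,
arXiv:1911.08397 (2019).

\bibitem{JY}
B.~Jackson and K.~Yoshimoto,
Spanning even subgraphs of $3$-edge-connected graphs,
\emph{J. Graph Theory} \textbf{62} (2009), 37--47.

\bibitem{Reed}
B.~Reed,
Paths, stars and the number three,
\emph{Combin. Probab. Comput.} \textbf{5} (1996), 277--295.

\bibitem{Yu}
G.~Yu,
Covering $2$-connected $3$-regular graphs with disjoint paths,
\emph{J. Graph Theory} \textbf{88} (2018), 385--401.

\end{thebibliography}

\end{document}
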